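\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\T{\mathbb{T}}\def\SW{\mathbb{SW}}
\def\kk{\mathbf{k}}\def\vv{\mathbf{v}}\def\ee{\mathbf{e}}\def\uu{\mathbf{u}}
\def\dgm{\mathsf{dgm}^{\mathcal{R}}}
\def\smin{\sigma_{\mathsf{min}}}\def\smax{\sigma_{\mathsf{max}}}
\def\supp{\mathsf{supp}}\def\img{\mathsf{Img}\,}\def\lng{\mathsf{long}}
\def\Sing{\mathsf{Sing}}
\def\<{\langle}\def\>{\rangle}

\begin{document}

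\title[Sharp bounds for sliding window persistence]{Sharp bounds and exact asymptotics for the sliding window persistence of quasiperiodic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sliding window point cloud of a function with $N$ independent frequencies is dense in a continuous image of the $N$-torus. Gakhar and Perea bounded its Rips persistence from below in terms of Fourier coefficients. We prove a bound of this type with optimal constants and no smoothness hypothesis. In characteristic $p$ an arithmetic loss is unavoidable, and we determine it up to an asymptotic factor of two. We then go from bounds to exact values. For every quasiperiodic function, every field and all but countably many delays, we find the long-window asymptotics of all persistence points born at zero, in every positive dimension. They are governed by $N$ numbers, which we obtain from the power spectrum through an explicit presentation of first homology.
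\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Oscillators with incommensurate frequencies produce signals that recur without ever repeating. Such a signal is called \emph{quasiperiodic}. It has the form $f(t)=F(t\omega)$, where $F:\T^N\to\C$ is continuous and the entries of $\omega\in\R^N$ are linearly independent over $\Q$. One way of recognizing this behavior in data is to reconstruct the torus $\T^N$ from $f$ and measure its homology \cite{toroidal,TP}.

The reconstruction, which goes back to Takens \cite{Takens}, uses the \emph{sliding window embedding}
\[
SW_{d,\tau}f(t)=\big(f(t),f(t+\tau),\dots,f(t+d\tau)\big)\in\C^{d+1},\qquad d\in\N,\ \tau>0,
\]
and the point cloud $\SW_{d,\tau}f=SW_{d,\tau}f(\R)$ with its Euclidean metric. The measurement uses \emph{Rips complexes}. For a metric space $X$, the simplices of $R_r(X)$ are the finite subsets of diameter less than $r$. Over a field $\F$, the diagram $\dgm_j(X)$ has a point $(a,b)$ for each $j$-dimensional homology class born at scale $a$ and dying at scale $b$. Its \emph{persistence} is $b-a$.

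Lower bounds on the persistence in $\dgm_j(\SW_{d,\tau}f)$ were obtained by Perea and Harer \cite{PH} for periodic functions and by Perea \cite{toroidal} for sums of $N$ exponentials. Gakhar and Perea \cite[Theorem 6.8]{GP} treated all $F\in C^s(\T^N)$ with $s>N/2$, using a persistent K\"unneth formula \cite{Kunneth}. Let $S_Kf$ be the part of the Fourier series with $\|\kk\|_\infty\le K$, let $\kk_1,\dots,\kk_N$ be linearly independent frequencies in it, ordered by decreasing $|\widehat F(\kk_n)|$, and let $\smin$ be the least singular value of the associated Vandermonde matrix. Their theorem asserts that $\binom nj$ points of $\dgm_j(\SW_{d,\tau}f)$ satisfy\footnote{The count is written $\mu_j(1)+\dots+\mu_j(n)$ in \cite{GP}. This equals $\binom nj$ when the moduli are distinct. If there are ties, each block of equal moduli must be counted once, which amounts to taking $n$ last in its block.}
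\begin{equation}\label{eq:GP}
b-a\;\ge\;\sqrt3\,|\widehat F(\kk_n)|\,\smin-4\sqrt{d+1}\,\|f-S_Kf\|_\infty .
\end{equation}

We know of no later improvement of Eq.~\eqref{eq:GP}. Kim and Jung \cite{KJ} give exact barcodes, but for a different space: a product of circles containing the point cloud, with the maximum metric. Park, An, Kim and Kim \cite{TopPT} bound the \v Cech persistence of periodic signals through the reach of the embedded curve. Our purpose is to find the optimal form of Eq.~\eqref{eq:GP}, and then the actual values of the quantities it estimates.

\subsection{Contributions}
Throughout, $f$ is nonconstant and $F$ is only assumed to be continuous. We choose $\omega$ so that $\supp(\widehat F)$ generates $\Z^N$, which is always possible (Section \ref{sec:quasi}). For $\kk\neq0$ let
\[
A_F(\kk)=\big(|\widehat F(\kk)|^2+|\widehat F(-\kk)|^2\big)^{1/2}.
\]
If $G$ is a trigonometric polynomial on $\T^N$, let $\Omega$ be the matrix with columns
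\[
\uu_\kk=\big(e^{iq\tau\<\kk,\omega\>}\big)_{q=0}^d,\qquad \kk\in\supp(\widehat G),
\]
and let $\smin,\smax$ be the extreme values of $\|\Omega z\|_2$ on unit vectors $z$.

Our first result holds for every window.

\begin{thmA}
Let $g(t)=G(t\omega)$ for any trigonometric polynomial $G$, and let $\kk_1,\dots,\kk_n\in\Z^N$ be linearly independent over $\Q$. Suppose that
\[
L:=\sqrt3\,\smin\min_{1\le m\le n}A_G(\kk_m)-\sqrt3\,\sqrt{d+1}\,\|f-g\|_\infty>0 .
\]
Then the following hold for $1\le j\le n$.
\begin{enumerate}
\item If $\kk_1,\dots,\kk_n$ are independent over $\F$, in particular if $\operatorname{char}\F=0$, then $\dgm_j(\SW_{d,\tau}f)$ has at least $\binom nj$ points $(0,b)$ with $b\ge L$.
\item If $\operatorname{char}\F=p>0$ and $p^\nu$ is the largest power of $p$ dividing all $n\times n$ minors of $(\kk_1,\dots,\kk_n)$, then $\dgm_j(\SW_{d,\tau}f)$ has at least $\binom nj$ points with persistence at least $L/(\nu+1)$.
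\end{enumerate}
\end{thmA}

Take $g=S_Kf$ to compare part (1) with Eq.~\eqref{eq:GP}. The constant $4$ becomes $\sqrt3$, the main term gains a factor $\sqrt2$ for real signals, and the births are exactly zero. Both constants in $L$ are optimal, for all $N$, $n$ and $j$ (Proposition \ref{prop:sharp}). The factor $1/(\nu+1)$ cannot be replaced by any number larger than $2/\nu$ (Proposition \ref{prop:charp}). In particular Eq.~\eqref{eq:GP}, which is stated in \cite{GP} without restricting the field, can fail by an arbitrarily large factor in each positive characteristic. That the field matters was observed in the periodic case in \cite{PH}.

Our second and main result identifies the death times. For $x\in\R^N$ and $r>0$ let
\begin{equation}\label{eq:rho}
\rho(x)^2=\sum_{\kk\in\Z^N}|\widehat F(\kk)|^2\,\big|e^{i\<\kk,x\>}-1\big|^2,
\qquad U_r=\{x\in\R^N\mid\rho(x)<r\}.
\end{equation}
Write $[x]$ for the connected component of $x$ in $U_r$. Let $P_r$ be the $\F$-vector space generated by these components, subject to the relations
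\begin{equation}\label{eq:rel}
[x]+[y]=[x+y]\qquad\text{whenever }x,\,y,\,x+y\in U_r .
\end{equation}
Since $2\pi\Z^N\subset U_r$, we can define $\lambda_1\ge\dots\ge\lambda_N$ by
\begin{equation}\label{eq:lambda}
\lambda_n=\sup\big\{r>0\;\big|\;[2\pi\ee_1],\dots,[2\pi\ee_N]\text{ have rank at least $n$ in }P_r\big\}.
\end{equation}
These numbers depend only on $|\widehat F|$ and $\operatorname{char}\F$. Call $\tau$ \emph{nonresonant} if $\tau\<\kk,\omega\>\notin2\pi\Z$ for all $\kk\ne0$. This excludes only countably many delays.

\begin{thmB}
Let $\tau$ be nonresonant, $\F$ any field and $j\ge1$. List the points of $\dgm_j(\SW_{d,\tau}f)$ born at zero as $(0,b_{j,1}),(0,b_{j,2}),\dots$ in decreasing order, padding the list with zeros. Then
\[
\lim_{d\to\infty}\frac{b_{j,m}}{\sqrt{d+1}}=
\begin{cases}
\lambda_n&\text{if }\binom{n-1}{j}<m\le\binom nj,\quad 1\le n\le N,\\[1mm]
0&\text{if }m>\binom Nj .
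\end{cases}
\]
If $F\in C^1(\T^N)$, then exactly $\binom Nj$ points are born at zero for all large $d$. For any continuous $F$, the entire diagram $\dgm_1(\SW_{d,\tau}f)$, divided by $\sqrt{d+1}$, converges in bottleneck distance to the diagram of $\{P_r\}_{r>0}$.
\end{thmB}

Some condition on $\tau$ is needed: for $f(t)=\cos t$ and $\tau=\pi$ the point cloud is a segment. Error bounds valid for all $d$ and $\tau$ are given in Proposition \ref{prop:finite}.

Our third result places $\lambda_n$ between an $\ell^\infty$ and an $\ell^2$ expression in the Fourier coefficients, with the same constant on both sides.

\begin{thmC}
For $\vv\in\Z^N$ let $E(\vv)^2=\sum_{\<\kk,\vv\>\ne0}|\widehat F(\kk)|^2$. Then
\[
0<\sqrt3\max_{\kk_1,\dots,\kk_n}\ \min_m A_F(\kk_m)\;\le\;\lambda_n\;\le\;\sqrt3\inf_{\vv_n,\dots,\vv_N}\ \max_m E(\vv_m),
\]
where both tuples range over integer vectors that are independent over $\F$.
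\end{thmC}

The two sides agree for sums of $N$ incommensurate sinusoids. Both inequalities can be strict as soon as there is one overtone, and Eq.~\eqref{eq:lambda} then still gives a closed formula (Example \ref{ex:two}). We do not determine the points with positive birth in dimensions $j\ge2$, and for a general fixed window we obtain estimates and not exact values.

\subsection{Organization}
Section \ref{sec:prelim} collects background and sets up the map from the homology of $\T^N$ to that of a Rips complex. Theorem A is proved in Section \ref{sec:lower}. Section \ref{sec:invariant} treats translation-invariant metrics and proves Theorem C. Theorem B follows in Section \ref{sec:long}. Section \ref{sec:examples} contains the optimality results and two computations.

\subsection{Notation}
We write $\T^N=\R^N/2\pi\Z^N$, and $\ee_1,\dots,\ee_N$ for the standard basis. Homology has coefficients in $\F$ unless indicated, and points of diagrams are counted with multiplicity. We identify $H_*(\T^N)$, under the Pontryagin product, with $\bigwedge\F^N$, so that $\vv\in\Z^N$ is the class of the loop $s\mapsto s\vv$, $0\le s\le2\pi$. The cohomology ring is the dual exterior algebra. We set $\sup\emptyset=0$.

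\section{Preliminaries}\label{sec:prelim}

\subsection{Quasiperiodic functions}\label{sec:quasi}
Suppose $\mathbf z_1,\dots,\mathbf z_m$ is a basis of the group generated by $\supp(\widehat F)$. As a uniform limit of its Fej\'er means, $F$ factors through the surjection $\T^N\to\T^m$, $\theta\mapsto(\<\mathbf z_q,\theta\>)_q$. Replacing $\omega$ by $(\<\mathbf z_q,\omega\>)_q$ gives the normalization made in the introduction. With it, the function $\rho(x)=\|F(\cdot+x)-F\|_{L^2}$ of Eq.~\eqref{eq:rho} vanishes only on $2\pi\Z^N$. Hence $\rho(\theta-\theta')$ is a metric on $\T^N$, which we also call $\rho$.

Define
\[
\Phi(\theta)=\big(F(\theta+q\tau\omega)\big)_{q=0}^d,\qquad D_{d,\tau}(\theta,\theta')=\|\Phi(\theta)-\Phi(\theta')\|_2 .
\]
Then $SW_{d,\tau}f(t)=\Phi(t\omega)$, so $\SW_{d,\tau}f$ is dense in $\Phi(\T^N)$ by Kronecker's theorem.

We use Weyl's equidistribution theorem in the following form. If $\tau$ is nonresonant, then
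\begin{equation}\label{eq:weyl}
\frac1{d+1}\sum_{q=0}^dH(\theta+q\tau\omega)\longrightarrow\widehat H(0)\qquad(d\to\infty),
\end{equation}
uniformly in $\theta$ and in $H$ ranging over a compact subset of $C(\T^N)$. For characters this is a geometric sum, and the general case follows because the averaging operators have norm one.

\subsection{Persistent homology}
The Rips persistent homology of a totally bounded metric space is a direct sum of interval modules, or \emph{bars} \cite{LMO}. The ranks $\beta_j^{\epsilon,r}$ of the maps $H_j(R_\epsilon)\to H_j(R_r)$ are finite for $\epsilon<r$. For two such spaces and any $\delta>2d_{GH}(X,Y)$ the modules are $\delta$-interleaved, and so the diagrams are within bottleneck distance $2d_{GH}(X,Y)$ \cite{CdSO}. We refer to this as \emph{stability}. These facts apply to pseudometrics too, because identifying points at distance zero is a homotopy equivalence of Rips complexes. In particular
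\[
\dgm_j(\SW_{d,\tau}f)=\dgm_j(\T^N,D_{d,\tau}).
\]

The number $\beta_j^{0,r}=\min_{0<\epsilon<r}\beta_j^{\epsilon,r}$ counts the bars that start at zero and contain $r$. Thus the $m$-th largest death time among the points born at zero is
\[
b_{j,m}(X)=\sup\{r>0\mid\beta_j^{0,r}\ge m\}.
\]

\begin{lemma}\label{lem:usc}
If $d_{GH}(X_q,X)\to0$, then $\limsup_q b_{j,m}(X_q)\le b_{j,m}(X)$.
\end{lemma}
\begin{proof}
Let $r>b_{j,m}(X)$, and choose $0<\epsilon<r$ with $\beta_j^{\epsilon,r}(X)<m$. For $0<\delta<\epsilon$ and large $q$, interleaving gives $\beta_j^{\epsilon-\delta,r+\delta}(X_q)<m$. Hence $b_{j,m}(X_q)\le r+\delta$.
\end{proof}

\subsection{Toroidal classes}
Let $D$ be a continuous pseudometric on a space $X$. We regard $R_r=R_r(X,D)$ as the simplicial set of ordered tuples of diameter less than $r$, which does not change its homology. Let $\Sing_r$ be the simplicial set of singular simplices of $X$ with diameter less than $r$. By the theorem on small simplices \cite[Proposition 2.21]{Hatcher}, it computes the homology of $X$. Sending a singular simplex to its tuple of vertices is a simplicial map $\Sing_r\to R_r$. With any coefficient ring, it induces
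\[
\iota_r:H_*(X)\longrightarrow H_*(R_r)
\]
and a ring homomorphism $\iota_r^*$ in cohomology. If a continuous map $h$ sends pairs at distance less than $r$ to pairs at distance less than $s$, then $h_*\iota_r=\iota_sh_*$. In particular the rank of $\iota_r$ does not increase with $r$.

For $X=\T^N$ we define the \emph{toroidal death times}
\[
t_{j,m}(D)=\sup\{r>0\mid \iota_r\text{ has rank at least $m$ on }H_j(\T^N)\}.
\]
They are versions of the filling radius, whose relation to Rips persistence is developed in \cite{LMO}.

\begin{lemma}\label{lem:tor}
Let $D,D'$ be continuous pseudometrics on $\T^N$.
\begin{enumerate}
\item We have $t_{j,m}(D)\le b_{j,m}(\T^N,D)$, with equality if $D$ is a metric.
\item If $D'\le\varphi\circ D$ for a continuous, strictly increasing $\varphi:[0,\infty)\to[0,\infty)$, then $t_{j,m}(D')\le\varphi(t_{j,m}(D))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\iota_r$ factors through $H_j(R_\epsilon)$ for every $\epsilon<r$, so its rank is at most $\beta_j^{0,r}$. If $D$ is a metric, then by compactness it is uniformly equivalent to the flat metric. Hence, for small $\epsilon$, each tuple in $R_\epsilon$ lies in a small flat ball and spans there an affine simplex belonging to $\Sing_r$. The inclusion $R_\epsilon\to R_r$ then factors through $\Sing_r$, so $\beta_j^{\epsilon,r}$ is at most the rank of $\iota_r$. This proves (1).

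For (2), the map $\iota_{\varphi(r)}$ of $D'$ factors through the map $\iota_r$ of $D$. It therefore has rank less than $m$ whenever $r>t_{j,m}(D)$.
\end{proof}

\section{Lower Bounds for a Fixed Window}\label{sec:lower}

The proof of Eq.~\eqref{eq:GP} compares the diagrams of $f$ and $S_Kf$ by stability, which costs an error at both ends of each bar. We instead build integral cohomology classes on the point cloud of $f$ itself and multiply them. Lipschitz maps to circles are used for related purposes in \cite{PH,GP,VirkC}, and cup products in \cite{MSZ}.

\begin{lemma}\label{lem:cup}
Let $D$ be a continuous pseudometric on $\T^N$, let $L>0$, and let $\Xi$ be the integer matrix with rows $\kk_1,\dots,\kk_n$. Suppose that $h_1,\dots,h_n:(\T^N,D)\to\C$ are $1$-Lipschitz, that $|h_m|\ge L/\sqrt3$, and that $h_m$ is homotopic in $\C\smallsetminus\{0\}$ to $e^{i\<\kk_m,\theta\>}$. Then there are homomorphisms
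\[
\Theta_r:H_j(R_r;\Z)\longrightarrow{\textstyle\bigwedge^j}\Z^n,\qquad0<r\le L,
\]
compatible with inclusions, such that $\Theta_r\iota_r=\bigwedge^j\Xi$. The same holds with $\F$ in place of $\Z$. In particular, if the $\kk_m$ are independent over $\F$, then $t_{j,\binom nj}(D)\ge L$ for $1\le j\le n$.
\end{lemma}
\begin{proof}
Let $C$ be the circle $|z|=L/\sqrt3$. Nearest-point projection onto a disc is $1$-Lipschitz, so we may assume that each $h_m$ takes values in $C$. If $z,z'\in C$ and $|z-z'|<L$, then the principal argument satisfies $|\operatorname{Arg}(z'/z)|<2\pi/3$. Consider the integer cochain
\[
w(z,z')=\frac{\operatorname{Arg}(z'/z)-\operatorname{Arg}z'+\operatorname{Arg}z}{2\pi}
\]
on $R_L(C)$. Its coboundary on a triangle is an integer of absolute value less than $1$, so $w$ is a cocycle. Its value on a finely subdivided loop is the winding number. Thus $\xi_m=h_m^*[w]\in H^1(R_L;\Z)$ satisfies $\iota_L^*\xi_m=\<\kk_m,\cdot\>$. Since $\iota_r^*$ is multiplicative, we can take
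\[
\Theta_r(c)=\sum_{m_1<\dots<m_j}(\xi_{m_1}\smile\dots\smile\xi_{m_j})(c)\;\ee_{m_1}\wedge\dots\wedge\ee_{m_j}.
\]
If the $\kk_m$ are independent over $\F$, then $\bigwedge^j\Xi$ has rank $\binom nj$ over $\F$, which gives the last claim.
\end{proof}

If the $\kk_m$ are dependent modulo $p$, these integral classes still persist, but their divisibility by $p$ can change with the scale. The next lemma controls the effect on the barcode.

Let $V=(V_0\to\dots\to V_{\nu+1})$ be a sequence of vector spaces and finite-rank maps $\phi_q:V_{q-1}\to V_q$, and put $\phi_0=\phi_{\nu+2}=0$. Let $\lng(V)$ be the number of bars of $V$ containing at least two indices. Counting them by right endpoint and by left endpoint gives
\[
\lng(V)=\sum_{q=1}^{\nu+1}\dim\big(\img\phi_q\cap\ker\phi_{q+1}\big)=\sum_{q=1}^{\nu+1}\dim\big(\img\phi_q/\img\phi_q\phi_{q-1}\big).
\]
By the first formula $\lng$ does not increase on passing to a submodule, and by the second it does not increase on passing to a quotient. This is a special case of the induced matchings of \cite{BL}.

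\begin{lemma}\label{lem:lattice}
Let $M_0\subset\dots\subset M_{\nu+1}$ be free abelian groups of rank $m$. Suppose that $\Delta M_{\nu+1}\subset M_0$ for an integer $\Delta$ not divisible by $p^{\nu+1}$. Then $V=(M_q/pM_q)_q$ has $\lng(V)\ge m$.
\end{lemma}
\begin{proof}
We induct on $m$, the case $m=0$ being trivial. If $m\ge1$ and $\lng(V)=0$, then $M_{q-1}\subset pM_q$ for all $q$. This gives $\Delta M_{\nu+1}\subset p^{\nu+1}M_{\nu+1}$, which is impossible. So $V$ has an interval summand $I$ containing at least two indices, generated by the class of some nonzero $x\in M_s$.

The groups $M_q'=M_q/(M_q\cap\Q x)$ are nested, are free of rank $m-1$, and satisfy the same hypothesis. Their reduction $V'$ modulo $p$ is a quotient of $V/I$. Hence
\[
m-1\le\lng(V')\le\lng(V/I)=\lng(V)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem A)]
Put $\epsilon=\sqrt{d+1}\,\|f-g\|_\infty$ and
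\[
z(\theta)=\big(\widehat G(\kk)e^{i\<\kk,\theta\>}\big)_{\kk\in\supp(\widehat G)}.
\]
By density $\|F-G\|_\infty=\|f-g\|_\infty$, so $\|\Phi(\theta)-\Omega z(\theta)\|_2\le\epsilon$. Since $L>0$, the matrix $\Omega$ is injective, and its pseudoinverse $\Omega^+$ is a left inverse of norm $1/\smin$. Define real-linear maps
\[
\ell_m(z)=\frac{\overline{\widehat G(\kk_m)}\,z_{\kk_m}+\widehat G(-\kk_m)\,\overline{z_{-\kk_m}}}{A_G(\kk_m)},
\]
reading absent coordinates as zero. They are $1$-Lipschitz by Cauchy--Schwarz, and $\ell_m(z(\theta))=A_G(\kk_m)e^{i\<\kk_m,\theta\>}$. Therefore $h_m=\ell_m\circ\smin\Omega^+\circ\Phi$ is $1$-Lipschitz for $D_{d,\tau}$, and
\[
\big|h_m(\theta)-\smin A_G(\kk_m)e^{i\<\kk_m,\theta\>}\big|\le\epsilon .
\]
It follows that $|h_m|\ge L/\sqrt3$, and that the straight-line homotopy between these two functions avoids $0$. Lemma \ref{lem:cup} applies, and together with Lemma \ref{lem:tor}(1) it proves part (1).

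For part (2) we may take $\F=\F_p$, since field extensions preserve barcodes. Let $\Delta$ be the greatest common divisor of the $n\times n$ minors of $\Xi$. It is the product of the invariant factors of $\Xi$, so by the Smith normal form the image of $\bigwedge^j\Xi$ contains $\Delta\bigwedge^j\Z^n$. Fix $0<\eta<L$, and for $0\le q\le\nu+1$ put
\[
r_q=\eta+q\,\frac{L-\eta}{\nu+1},\qquad M_q=\img\Theta_{r_q}.
\]
These groups are nested and lie between $\Delta\bigwedge^j\Z^n$ and $\bigwedge^j\Z^n$. They satisfy Lemma \ref{lem:lattice} with $m=\binom nj$. There are maps, natural in $q$,
\[
M_q/pM_q\twoheadleftarrow H_j(R_{r_q};\Z)\otimes\F_p\hookrightarrow H_j(R_{r_q};\F_p),
\]
the second coming from the universal coefficient theorem. By the monotonicity of $\lng$, at least $\binom nj$ bars of the Rips filtration contain two consecutive $r_q$. Each has length at least $(L-\eta)/(\nu+1)$. Only finitely many bars are longer than a given positive number, so we may let $\eta\to0$.
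\end{proof}

\section{The Rips Persistent Homology of $(\T^N,\rho)$}\label{sec:invariant}

In Sections \ref{sec:one} and \ref{sec:higher}, $\rho(\theta-\theta')$ may be any continuous translation-invariant pseudometric on $\T^N$. We define $U_r$, $P_r$ and $\lambda_n$ from it as in the introduction.

\subsection{Dimension one}\label{sec:one}
The space $P_r$ is an abelian variant of the Schreier group of a neighborhood of the identity, used by Berestovskii and Plaut \cite{BP} to construct covering groups. The link between local minima of a distance function and births in dimension one also appears in \cite{GV}.

\begin{prop}\label{prop:H1}
There are isomorphisms $\gamma:P_r\to H_1(R_r(\T^N,\rho))$, natural in $r$, with $\gamma[2\pi\vv]=\iota_r(\vv)$ for all $\vv\in\Z^N$.
\end{prop}
\begin{proof}
We work with $1$-chains of $R_r$ modulo boundaries. For $y,z\in\R^N$ with $z-y\in U_r$, let $\mathsf e(y,z)$ be the edge joining their images in $\T^N$. For arbitrary $y,z$, cut the segment from $y$ to $z$ into pieces of $\rho$-diameter less than $r$, and let $\mathsf s(y,z)$ be the sum of the corresponding edges. Every $1$-cycle in $\Sing_r(\R^N)$ bounds. So $\mathsf s(y,z)$ does not depend on the subdivision, and $\mathsf s(y,z)=\mathsf s(0,z)-\mathsf s(0,y)$.

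For $y\in\R^N$ and $x\in U_r$ set
\[
\gamma(y,x)=\mathsf s(y,y+x)-\mathsf e(y,y+x)\in H_1(R_r).
\]
If $(y',x')$ is close to $(y,x)$, then $\gamma(y',x')-\gamma(y,x)$ is a cycle on the images of $y$, $y'$, $y+x$ and $y'+x'$. These span a simplex, so the difference vanishes. Thus $\gamma(y,x)$ is locally constant, and depends only on the component $[x]$. If $x,x',x+x'\in U_r$, the triangle $(0,x,x+x')$ shows that $\gamma(0,x)+\gamma(x,x')=\gamma(0,x+x')$. Hence $\gamma$ is defined on $P_r$. It is natural in $r$, and $\gamma[2\pi\vv]=\iota_r(\vv)$ by construction.

To invert it, let $\tilde y\in[0,2\pi)^N$ be the representative of $y$, and define
\[
\delta\,\mathsf e(y,z)=-[\tilde z-\tilde y].
\]
By Eq.~\eqref{eq:rel}, $\delta$ kills boundaries. We have $\gamma\delta\,\mathsf e(y,z)=\mathsf e(y,z)-\mathsf s(0,\tilde z)+\mathsf s(0,\tilde y)$. The last two terms cancel when summed over a cycle, so $\gamma\delta$ is the identity on $H_1(R_r)$.

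Finally, $U_r$ is invariant under $2\pi\Z^N$, so Eq.~\eqref{eq:rel} gives
\[
\delta\,\mathsf e(y,z)=-[z-y]+[z-\tilde z]-[y-\tilde y].
\]
For each piece of a subdivided segment, $[z-y]=[0]=0$. Summing over the pieces gives $\delta\,\mathsf s(0,x)=[x-\tilde x]$, and therefore $\delta\gamma[x]=[x]$.
\end{proof}

\subsection{Higher dimensions}\label{sec:higher}
Cup products keep a product of surviving classes alive, while translation kills a product once one of its factors has died. Together these facts determine the rank of $\iota_r$ in every dimension. The algebra involved is the classical argument of Hopf and Samelson for compact groups \cite{Samelson}.

\begin{theorem}\label{thm:exterior}
If $\iota_r$ has rank $n$ on $H_1(\T^N)$, then it has rank $\binom nj$ on $H_j(\T^N)$ for every $j$. Consequently, for $j\ge1$ and $1\le n\le N$,
\[
t_{j,m}(\rho)=\lambda_n\quad\text{if }\ \tbinom{n-1}j<m\le\tbinom nj,
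\qquad t_{j,m}(\rho)=0\quad\text{if }\ m>\tbinom Nj .
\]
\end{theorem}
\begin{proof}
We first show that $\ker\iota_r$ is an ideal of $\bigwedge\F^N$. Suppose $\iota_r(\alpha)=0$, and represent $\alpha$ by a cycle in $\Sing_{r/2}$. Its image bounds a finite chain of $R_r$, so $\iota_s(\alpha)=0$ for some $s<r$. Since $\rho(x+y)\le\rho(x)+\rho(y)$, addition in $\T^N$ defines simplicial maps
\[
\Sing_s\times\Sing_{r-s}\longrightarrow\Sing_r,\qquad \mu:R_s\times R_{r-s}\longrightarrow R_r,
\]
which commute with taking vertices. By naturality of the cross product,
\[
\iota_r(\alpha\wedge\alpha')=\mu_*\big(\iota_s(\alpha)\times\iota_{r-s}(\alpha')\big)=0
\qquad\text{for all }\alpha'\in H_*(\T^N).
\]

Now let $\mathcal A=\img\iota_r^*$, a graded subalgebra of $H^*(\T^N)$. It is the annihilator of the ideal $\ker\iota_r$, so it is closed under contraction with every vector of $\F^N$. Choose a basis $\xi_1,\dots,\xi_N$ of $H^1(\T^N)$ whose first $n$ elements span $\mathcal A^1$. Suppose that an element of $\mathcal A^j$ has a nonzero coefficient on $\xi_{m_1}\wedge\dots\wedge\xi_{m_j}$, with $m_j>n$. Contracting it with the vectors dual to $\xi_{m_1},\dots,\xi_{m_{j-1}}$ gives an element of $\mathcal A^1$ with a nonzero coefficient on $\xi_{m_j}$, a contradiction. So $\mathcal A^j\subset\bigwedge^j\mathcal A^1$, and equality holds because $\mathcal A$ is a subalgebra. Thus $\dim\mathcal A^j=\binom nj$.

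By Proposition \ref{prop:H1} we have $t_{1,n}(\rho)=\lambda_n$, and the formula for $t_{j,m}(\rho)$ follows.
\end{proof}

\subsection{Estimates in terms of Fourier coefficients}
In geodesic spaces, deaths in dimension one are caused by equidistant triples on geodesic circles \cite{Virk1}. We need a statement about triples that holds for an arbitrary continuous distance.

\begin{lemma}\label{lem:three}
Let $D$ be a continuous pseudometric on $\T^1$. If among any three points there are two at distance less than $r$, then $\iota_r$ vanishes on $H_1(\T^1)$.
\end{lemma}
\begin{proof}
If all distances are less than $r$, then $R_r$ is contractible. Otherwise choose $y,z$ with $D(y,z)\ge r$, and let
\[
Y=\{x\mid D(x,y)\ge r\},\qquad Z=\{x\mid D(x,z)\ge r\}.
\]
These sets are closed and nonempty. By hypothesis they are disjoint, and any two points of $Y$ are at distance less than $r$.

Call a component of $\T^1\smallsetminus(Y\cup Z)$ a \emph{gap} if it has one endpoint in $Y$ and one in $Z$. Every closed arc meeting both sets contains the closure of a gap, so there are at least two gaps. There are finitely many, since their arc lengths are bounded below. Choose one point in each gap, so close to the endpoint in $Y$ that the chosen points are pairwise at distance less than $r$.

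The closed arc between two consecutive chosen points contains the closure of no gap, so it misses $Y$ or $Z$. Hence all its points are at distance less than $r$ from $y$, or all are at distance less than $r$ from $z$. Coning from that point shows that the subdivided arc is homologous in $R_r$ to the edge joining its endpoints. The whole loop is therefore homologous to a cycle on the chosen points, and these span a simplex.
\end{proof}

\begin{proof}[Proof (of Theorem C)]
By Eq.~\eqref{eq:rho}, the function $A_F(\kk)e^{i\<\kk,\theta\>}$ is $1$-Lipschitz for $\rho$. So Lemma \ref{lem:cup} gives the lower bound on $\lambda_n=t_{1,n}(\rho)$. That bound is positive because $\supp(\widehat F)$ spans $\F^N$.

For the upper bound, fix $\vv$ and $r>\sqrt3E(\vv)$. Along the loop $s\mapsto s\vv$, the $\rho$-distances are those of the curve
\[
s\longmapsto\big(\widehat F(\kk)e^{is\<\kk,\vv\>}\big)_{\<\kk,\vv\>\ne0},
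\]
which lies on the sphere of radius $E(\vv)$ in $\ell^2$. Any three points of this sphere satisfy
\[
\|x-y\|^2+\|y-z\|^2+\|z-x\|^2=9E(\vv)^2-\|x+y+z\|^2<3r^2 .
\]
Lemma \ref{lem:three} and naturality give $\iota_r(\vv)=0$. If this holds for $N-n+1$ independent vectors, then $\iota_r$ has rank less than $n$ on $H_1(\T^N)$, and $\lambda_n\le r$.
\end{proof}

\begin{corollary}\label{cor:pure}
Let $\rho(x)^2=\sum_{m=1}^Nc_m^2|e^{ix_m}-1|^2$ with $c_1\ge\dots\ge c_N>0$. Then $\lambda_n=\sqrt3\,c_n$ over every field, and $\dgm_1(\T^N,\rho)$ consists of the $N$ points $(0,\sqrt3\,c_n)$.
\end{corollary}
\begin{proof}
Take $\kk_m=\vv_m=\ee_m$ in Theorem C. Moreover, $\rho$ does not increase along the segment from $x$ to a nearest point of $2\pi\Z^N$. So every component of $U_r$ meets $2\pi\Z^N$, and $\iota_r$ is onto $H_1(R_r)$ by Proposition \ref{prop:H1}. Hence all bars in dimension one start at zero, and Lemma \ref{lem:tor}(1) identifies them.
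\end{proof}

\section{The Rips Persistent Homology of $\SW_{d,\tau}f$ for Long Windows}\label{sec:long}

We now compare $D_{d,\tau}$ with $\sqrt{d+1}\,\rho$. Let
\[
\mathcal E(d,\tau)=\max_{\theta,\theta'}\big|D_{d,\tau}(\theta,\theta')^2-(d+1)\rho(\theta-\theta')^2\big|.
\]

\begin{prop}\label{prop:finite}
Let $1\le j\le n\le N$ and $\binom{n-1}j<m\le\binom nj$. For all $d$ and $\tau$,
\begin{equation}\label{eq:finite}
\big|t_{j,m}(D_{d,\tau})^2-(d+1)\lambda_n^2\big|\le\mathcal E(d,\tau).
\end{equation}
Moreover:
\begin{enumerate}
\item If $\tau$ is nonresonant, then $\mathcal E(d,\tau)=o(d)$.
\item If $\widehat F\in\ell^1$, then
\[
\mathcal E(d,\tau)\le4\sum_{\kk\ne\kk'}|\widehat F(\kk)|\,|\widehat F(\kk')|\,|\<\uu_\kk,\uu_{\kk'}\>|,
\]
and the mean value of the right-hand side over $\tau\in(0,\infty)$ is at most $4\|\widehat F\|_{\ell^1}^2\big(1+\log(d+1)\big)$.
\item If $F=G$ is a trigonometric polynomial and $\smin>0$, then exactly $\binom Nj$ points of $\dgm_j(\SW_{d,\tau}f)$ are born at zero, and
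\[
\smin\lambda_n\le b_{j,m}(\SW_{d,\tau}f)\le\smax\lambda_n .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:tor}(2) to $D_{d,\tau}$ and $\sqrt{d+1}\,\rho$, in both orders, with $\varphi(x)=(x^2+\mathcal E(d,\tau))^{1/2}$. With Theorem \ref{thm:exterior} this gives Eq.~\eqref{eq:finite}.

Part (1) is Eq.~\eqref{eq:weyl} for the compact family $H_x=|F(\cdot+x)-F|^2$, $x\in\T^N$.

For (2), write $\Phi(\theta)-\Phi(\theta')=\sum_\kk z_\kk\uu_\kk$ with $z_\kk=\widehat F(\kk)(e^{i\<\kk,\theta\>}-e^{i\<\kk,\theta'\>})$, and expand the squared norm. The diagonal terms sum to $(d+1)\rho(\theta-\theta')^2$, and $|z_\kk|\le2|\widehat F(\kk)|$. This proves the inequality. The series converges uniformly in $\tau$, so its mean can be taken term by term. Since $\<\kk-\kk',\omega\>\neq0$, the mean of $|\<\uu_\kk,\uu_{\kk'}\>|$ is
\[
\frac1\pi\int_0^\pi\Big|\sum_{q=0}^de^{iqx}\Big|\,dx\le\frac1\pi\int_0^\pi\min\Big\{d+1,\frac\pi x\Big\}\,dx=1+\log(d+1).
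\]

In case (3) the same expansion gives $\smin\rho\le D_{d,\tau}\le\smax\rho$. So $D_{d,\tau}$ is a metric, and the claim follows from Lemma \ref{lem:tor}, Theorem \ref{thm:exterior} and $\lambda_N>0$.
\end{proof}

The smoothness hypothesis of \cite{GP} implies $\widehat F\in\ell^1$. In that case, on average over $\tau$, the toroidal death times differ from $\sqrt{d+1}\,\lambda_n$ by $O(d^{-1/2}\log d)$. The error thus tends to zero even before rescaling.

\begin{proof}[Proof (of Theorem B)]
By Proposition \ref{prop:finite}(1), the pseudometrics $D_d=D_{d,\tau}/\sqrt{d+1}$ converge uniformly to $\rho$. Stability and Proposition \ref{prop:H1} give the convergence of the diagrams in dimension one. By Lemma \ref{lem:tor}(2), $t_{j,m}(D_d)\to t_{j,m}(\rho)$ for all $j$ and $m$. Since $\rho$ is a metric, Lemmas \ref{lem:tor}(1) and \ref{lem:usc} yield
\[
t_{j,m}(\rho)\le\liminf_d b_{j,m}(\T^N,D_d)\le\limsup_d b_{j,m}(\T^N,D_d)\le b_{j,m}(\T^N,\rho)=t_{j,m}(\rho).
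\]
Theorem \ref{thm:exterior} identifies the limit.

Suppose now that $F\in C^1(\T^N)$. For unit vectors $w\in\R^N$, the quantity $\|\partial_wF\|_{L^2}^2=\sum_\kk\<\kk,w\>^2|\widehat F(\kk)|^2$ has a positive minimum. Apply Eq.~\eqref{eq:weyl} to the family $|\partial_wF|^2$. We obtain $c>0$ such that $\|\partial_w\Phi(\theta)\|_2\ge c\sqrt{d+1}$ for all $\theta$, all unit $w$ and all large $d$. Since $\nabla F$ is uniformly continuous, there is $\eta>0$, independent of these $d$, with
\[
D_d(\theta,\theta+x)\ge \tfrac c2\|x\|_2\qquad\text{for }\|x\|_2\le\eta .
\]
On pairs at flat distance at least $\eta$, $\rho$ has a positive minimum, so $D_d>0$ there for large $d$. Thus $D_d$ is eventually a metric, and then $b_{j,m}=t_{j,m}$ by Lemma \ref{lem:tor}(1). For large $d$ these numbers are positive exactly when $m\le\binom Nj$.
\end{proof}

\section{Optimality and Examples}\label{sec:examples}

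\subsection{The constants in Theorem A}
A rapid amplitude modulation turns one circle of the torus into an annulus, and only the inner radius affects persistence. This shows that both terms of $L$ are exact.

\begin{prop}\label{prop:sharp}
Fix a field, $1\le n\le N$ and $c_1\ge\dots\ge c_N>0$. Let $0\le\varepsilon<c_n$, with $c_n-\varepsilon\ge c_{n+1}$ if $n<N$. Take $g(t)=\sum_mc_me^{i\omega_mt}$, $d=N$ and $\kk_m=\ee_m$. For every $\eta>0$ there are a delay $\tau$ and a trigonometric polynomial $f$, with $S_1f=g$ and $\|f-g\|_\infty=\varepsilon$, such that $L>0$ and
\[
b_{j,\binom nj}(\SW_{d,\tau}f)\le L+\eta\qquad\text{for }1\le j\le n .
\]
Moreover, fewer than $n$ points of $\dgm_1(\SW_{d,\tau}f)$, of any birth, have persistence greater than $L+\eta$.
\end{prop}
\begin{proof}
By Kronecker's theorem there are $\tau_q>0$ with $\tau_q\omega\to\frac{2\pi}{N+1}(1,\dots,N)$ in $\T^N$. The corresponding Vandermonde matrices converge to a matrix $\Omega_\infty$, which is $\sqrt{N+1}$ times an isometry. Hence
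\[
L\longrightarrow\sqrt{3(N+1)}\,(c_n-\varepsilon).
\]
Choose integers $Q_q\ge3$ with $Q_q\to\infty$ and $Q_q\tau_q\omega_n\to0$ modulo $2\pi$, and put
\[
F_q(\theta)=\sum_mc_me^{i\theta_m}+\varepsilon\cos(Q_q\theta_n)\,e^{i\theta_n}.
\]
Then, uniformly in $\theta$,
\[
\Phi(\theta)=\Omega_\infty\big(c_1e^{i\theta_1},\dots,(c_n+\varepsilon\cos Q_q\theta_n)e^{i\theta_n},\dots,c_Ne^{i\theta_N}\big)+o(1).
\]
So the point clouds converge in Hausdorff distance to $\Omega_\infty Y$. Here $Y\subset\C^N$ is the product of the circles $|z_m|=c_m$, $m\ne n$, with the annulus $c_n-\varepsilon\le|z_n|\le c_n+\varepsilon$.

Let $Y_0\subset Y$ be the torus on which $|z_n|=c_n-\varepsilon$. Projecting $z_n$ onto discs of decreasing radius deformation retracts $Y$ onto $Y_0$ through $1$-Lipschitz maps. On any finite subcomplex of $R_r(Y)$, nearby maps of this family are contiguous. Hence $Y_0\subset Y$ induces an isomorphism of Rips persistent homology; this is Hausmann's crushing argument \cite{Hausmann}.

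By Corollary \ref{cor:pure}, Theorem \ref{thm:exterior} and Lemma \ref{lem:tor}(1), we have $b_{j,\binom nj}(Y_0)=\sqrt3(c_n-\varepsilon)$, and fewer than $n$ points of $\dgm_1(Y_0)$ have larger persistence. Lemma \ref{lem:usc} and stability give both claims for large $q$.
\end{proof}

\subsection{The loss in positive characteristic}

\begin{prop}\label{prop:charp}
Let $\operatorname{char}\F=p>0$, $\nu\ge1$ and $\eta>0$. There are a $2\pi$-periodic trigonometric polynomial $f=g$ with positive frequencies, and parameters $d,\tau$ with $\smin=\sqrt{d+1}$, for which the following holds. If $L$ is computed from $\kk_1=p^\nu$, then $L>0$ and every point of $\dgm_1(\SW_{d,\tau}f)$ has persistence at most $(2+\eta)L/\nu$.
\end{prop}
\begin{proof}
Let $Q=p^\nu$, and let $p^{\kappa(c)}$ be the order of the integer $c$ in $\Z/Q\Z$. For $0\le m<\nu$ define
\[
T_m(u)=\sum_{c\in p^{\nu-m}\Z}\max\{0,1-|u-c|\},
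\]
and let
\[
\Psi(u)=\sum_{m=0}^{\nu-1}(2m+1)\big(1-T_m(u)\big)+\frac{\nu^2}3\sin^2(\pi u).
\]
The sum over $m$ is the piecewise linear interpolation of $c\mapsto\kappa(c)^2$. Each $T_m$ is even and $Q$-periodic, with $T_m(0)=1$. Its Fourier coefficients are nonnegative and summable, because it periodizes the tent function. Therefore
\[
\rho(x)^2:=\Psi\Big(\frac{Qx}{2\pi}\Big)=\sum_{k\ge1}w_k|e^{ikx}-1|^2,
\quad\text{where } w_k\ge0,\ \ \sum_kw_k<\infty,\ \ w_Q\ge\frac{\nu^2}{12}.
\]

We claim that $P_r\to P_{r+1}$ is zero for every $r$. We use the coordinate $u=Qx/2\pi$, so that $U_r=\{\Psi<r^2\}$.

First let $y\in U_r$ with $|y|\le1$. On this range $\Psi(y)=\nu^2(|y|+\frac13\sin^2\pi y)$, and $\Psi(y/2)\le\Psi(y)$. Indeed, for $|y|\le\frac23$ we have $\sin^2(\pi y/2)\le\sin^2(\pi y)$, and for $|y|\ge\frac23$ we have $\frac{|y|}2+\frac13\le|y|$. So $[y]=2^q[y/2^q]$ for all $q$, and hence $[y]=0$ in $P_r$.

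Next let $c\in U_r$ be an integer, so that $\kappa(c)<r$. If $p\nmid c$, then $r>\nu$, all integers lie in $U_r$, and $[c]=c[1]=0$. If $p\mid c$, then $\kappa(c/p)\le\kappa(c)+1$. All multiples of $c/p$ then lie in $U_{r+1}$, and $[c]=p[c/p]=0$ in $P_{r+1}$.

Finally, any $u\in U_r$ lies in a unit interval with integer endpoints $c$ and $c'$, named so that $p\nmid c'$. With $y=u-c$,
\[
\Psi(u)=(1-|y|)\kappa(c)^2+\Psi(y)\ge\max\{\Psi(c),\Psi(y)\},
\]
since $\Psi(y)\ge\nu^2|y|\ge\kappa(c)^2|y|$. Thus $[u]=[c]+[y]$, and the claim follows. By Proposition \ref{prop:H1}, all points of $\dgm_1(\T^1,\rho)$ have persistence at most $1$.

Now let $K\ge Q$ and
\[
f(t)=\sum_{k=1}^K(w_k+K^{-2})^{1/2}e^{ikt},\qquad d=K,\qquad\tau=\frac{2\pi}{K+1}.
\]
The columns of $\Omega$ are orthogonal, so $\smin=\sqrt{d+1}$ and $L\ge\frac\nu2\sqrt{d+1}$. For the same reason $D_{d,\tau}/\sqrt{d+1}\to\rho$ uniformly as $K\to\infty$. By stability, every persistence in $\dgm_1(\SW_{d,\tau}f)$ is at most $(1+o(1))\sqrt{d+1}\le(2+o(1))L/\nu$.
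\end{proof}

In this example $f=S_Kf$, and the right-hand side of Eq.~\eqref{eq:GP} equals $L$. So that inequality fails for $\nu\ge3$. The reason is that the projection onto $N$ coordinates used in \cite[Lemma 6.5]{GP} is in general a finite covering of tori, and its degree may be divisible by $p$.

\subsection{Two computations}

\begin{example}
The signal $f(t)=2\sin t+1.8\sin(\sqrt3\,t)$ is studied numerically in \cite[Section 7.1]{GP}, with $d=4$ and $\tau=11.9577$. By Corollary \ref{cor:pure}, $\lambda_1=\sqrt6$ and $\lambda_2=0.9\sqrt6$. The matrix $\Omega^*\Omega$ has diagonal entries $5$, and the off-diagonal moduli in each row sum to less than $0.31$. Hence $4.69\le\smin^2\le\smax^2\le5.31$.

By Proposition \ref{prop:finite}(3), exactly two points are born at zero in dimension one, with deaths in $[5.30,5.65]$ and $[4.77,5.09]$. Exactly one is born at zero in dimension two, with death in $[4.77,5.09]$. The lower bounds given by Eq.~\eqref{eq:GP} are less than $3.88$ and $3.49$.
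\end{example}

\begin{example}\label{ex:two}
Consider a tone with one overtone: $N=1$ and $\supp(\widehat F)\subset\{\pm1,\pm2\}$, with $A=A_F(1)^2>0$ and $B=A_F(2)^2>0$. We claim that
\begin{equation}\label{eq:two}
\lambda_1^2=
\begin{cases}
\frac12\Big(7A+3B+(B-A)\sqrt{9-4A/B}\Big)&\text{if $A<2B$ and }\operatorname{char}\F\ne2,\\[1mm]
\min\{4A,\,3(A+B)\}&\text{otherwise.}
\end{cases}
\end{equation}
Here $\rho(x)^2=\psi(\cos x)$ for the concave quadratic $\psi(c)=2A(1-c)+4B(1-c^2)$. If $r>\max\rho$, then $P_r=0$.

If $r^2\le4A$, then $U_r=2\pi\Z+(-s,s)$ for some $s\le\pi$. The generator $[2\pi]$ is nonzero exactly when $3s\le2\pi$, that is, when $r^2\le\psi(-\frac12)=3(A+B)$.

In the remaining range, $U_r$ consists of intervals of some radius $s$ about the even multiples of $\pi$, and of some radius $s'$ about the odd ones. The roots of $\psi=r^2$ are $c=\cos s$ and $-\cos s'$. So $\cos s'=c+\frac A{2B}$, and $s'<s$. The space $P_r$ is generated by $[\pi]$, with $[2\pi]=2[\pi]$. If $2s+s'>\pi$, then two points of $[0]$ sum to a point of $[\pi]$, and $P_r=0$. If $2s+s'\le\pi$, then in each relation \eqref{eq:rel} the centers of the three intervals add up exactly. Indeed, a defect by an odd multiple of $\pi$ would involve an interval of radius $s'$ and need $2s+s'>\pi$, while any other defect would need $3s>2\pi$. So in this case $P_r\cong\F$.

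The condition $2s+s'\le\pi$ says that $c>0$ and $2c^2+c-1+\frac A{2B}\ge0$. Since $c<1-\frac A{2B}$, it requires $A<2B$, and it then reads $c\ge c_*=\frac14\big(\sqrt{9-4A/B}-1\big)$. The value $\psi(c_*)$ exceeds $4A$ and is the first line of Eq.~\eqref{eq:two}. This proves the claim.

For $A=B=1$ and $\operatorname{char}\F\neq2$ we get $\lambda_1=\sqrt5$, strictly between the bounds $\sqrt3$ and $\sqrt6$ of Theorem C. Over $\F_2$ we get $\lambda_1=2$.

The formula also covers an ideal tritone, with frequencies $\pm\omega_1,\pm2\omega_1,\pm\omega_2,\pm2\omega_2$ and $\omega_2=\sqrt2\,\omega_1$, as in \cite[Section 7.2]{GP}. There $\rho(x)^2=\rho_1(x_1)^2+\rho_2(x_2)^2$, so the coordinate inclusions and projections are $1$-Lipschitz. By naturality of $\iota_r$, the numbers $\lambda_1\ge\lambda_2$ are the values of Eq.~\eqref{eq:two} for the two notes. By Theorem B, for nonresonant $\tau$ the two-dimensional class dies at $(\lambda_2+o(1))\sqrt{d+1}$.
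\end{example}

\begin{thebibliography}{99}

\bibitem{BL} U.~Bauer and M.~Lesnick, \emph{Induced matchings and the algebraic stability of persistence barcodes}, Journal of Computational Geometry \textbf{6} (2015), no.~2, 162--191.

\bibitem{BP} V.~Berestovskii and C.~Plaut, \emph{Covering group theory for topological groups}, Topology and its Applications \textbf{114} (2001), 141--186.

\bibitem{CdSO} F.~Chazal, V.~de Silva, and S.~Oudot, \emph{Persistence stability for geometric complexes}, Geometriae Dedicata \textbf{173} (2014), 193--214.

\bibitem{Kunneth} H.~Gakhar and J.~A. Perea, \emph{K\"unneth formulae in persistent homology}, arXiv:1910.05656.

\bibitem{GP} H.~Gakhar and J.~A. Perea, \emph{Sliding window persistence of quasiperiodic functions}, arXiv:2103.04540.

\bibitem{GV} P.~Gori\v{c}an and \v{Z}.~Virk, \emph{Critical edges in Rips complexes and persistence}, arXiv:2304.05185.

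\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hausmann} J.-C.~Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, Annals of Mathematics Studies \textbf{138} (1995), 175--188.

\bibitem{KJ} K.~Kim and J.-H.~Jung, \emph{Exact multi-parameter persistent homology of time-series data: Fast and variable topological inferences}, arXiv:2211.03337.

\bibitem{LMO} S.~Lim, F.~M\'emoli, and O.~B. Okutan, \emph{Vietoris--Rips persistent homology, injective metric spaces, and the filling radius}, Algebraic \& Geometric Topology \textbf{24} (2024), 1019--1100; arXiv:2001.07588.

\bibitem{MSZ} F.~M\'emoli, A.~Stefanou, and L.~Zhou, \emph{Persistent cup product structures and related invariants}, arXiv:2211.16642.

\bibitem{TopPT} D.~Park, J.~An, T.~Kim, and J.~Kim, \emph{Topological Periodicity Test (TopPT) via confidence bound of time-delay embeddings}, arXiv:2512.06324.

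\bibitem{toroidal} J.~A. Perea, \emph{Persistent homology of toroidal sliding window embeddings}, IEEE International Conference on Acoustics, Speech and Signal Processing, 2016, pp.~6435--6439.

\bibitem{PH} J.~A. Perea and J.~Harer, \emph{Sliding windows and persistence: An application of topological methods to signal analysis}, Foundations of Computational Mathematics \textbf{15} (2015), 799--838.

\bibitem{Samelson} H.~Samelson, \emph{Beitr\"age zur Topologie der Gruppen-Mannigfaltigkeiten}, Annals of Mathematics \textbf{42} (1941), 1091--1137.

\bibitem{Takens} F.~Takens, \emph{Detecting strange attractors in turbulence}, Dynamical Systems and Turbulence, Warwick 1980, Springer, 1981, pp.~366--381.

\bibitem{TP} C.~J. Tralie and J.~A. Perea, \emph{(Quasi)periodicity quantification in video data, using topology}, SIAM Journal on Imaging Sciences \textbf{11} (2018), 1049--1077.

\bibitem{Virk1} \v{Z}.~Virk, \emph{1-dimensional intrinsic persistence of geodesic spaces}, arXiv:1709.05164.

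\bibitem{VirkC} \v{Z}.~Virk, \emph{Contractions in persistence and metric graphs}, arXiv:2201.11478.

\end{thebibliography}

\end{document}
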